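\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{{\rm E}}
\newcommand{\Pb}{{\rm P}}
\newcommand{\Q}{{\rm Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Was}{\mathcal{W}_2}
\newcommand{\dcf}{d_{\rm CF}}
\newcommand{\fin}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\begin{center}
{\Large\bf Identifiability of the drift for fractional SDEs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf R\'esum\'e.} La loi invariante d'une \'equation diff\'erentielle stochastique \`a bruit fractionnaire additif d\'etermine-t-elle la d\'erive ? Nous montrons que oui, en toute dimension et pour tout indice de Hurst $H$, parmi les d\'erives monotones qui diff\`erent d'un gradient. Pour les familles param\'etriques r\'eguli\`eres, l'application inverse est lipschitzienne. En dimension un et pour $H>1/2$, nous traitons aussi une classe de potentiels \`a plusieurs puits de profondeur quelconque.

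\medskip
\noindent{\bf Abstract:} We show that the invariant law of a stochastic differential equation (SDE) with additive fractional noise determines the drift among monotone drifts that differ by a gradient, in every dimension and for every Hurst index $H$. For regular parametric families the inverse map is Lipschitz. This proves, with the optimal exponent, the identifiability assumptions of Panloup, Tindel and Varvenne for such models. In dimension one and for $H>1/2$, we also treat a class of multi-well potentials of arbitrary depth.
}

\section{Introduction}

Fix $d\ge1$, $H\in(0,1)$ and an invertible $d\times d$ matrix $\sigma$. Denote by $B$ a $d$-dimensional fractional Brownian motion: its components are independent centered Gaussian processes starting at $0$, with $\E|B^j_t-B^j_s|^2=|t-s|^{2H}$. We study the equation
\begin{equation}\label{sde}
X_t=X_0+\int_0^t b(X_s)\,ds+\sigma B_t,\qquad t\ge0,
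\end{equation}
where $b:\R^d\to\R^d$ is of class ${\rm C}^1$, with Jacobian matrix $b'$. We assume that, for some constants $\alpha,\beta,L>0$ and all $x,y$,
\[
(\mathscr C)\qquad |b(0)|\le L,\quad |b'(x)|\le L,\quad \la b(x)-b(y),x-y\ra\le\beta-\alpha|x-y|^2 .
\]
Hairer \cite{Ha} proved that (\ref{sde}) then has a unique stationary solution. We call its one-time marginal $\mu_b$ the invariant law. Set
\[
\lambda(b)=\sup_{x\ne y}\frac{\la b(x)-b(y),x-y\ra}{|x-y|^2},
\]
and call $b$ {\it monotone} if $\lambda(b)\le0$ and {\it contractive} if $\lambda(b)<0$. For $b=-\nabla V$, these conditions say that $V$ is convex and uniformly convex, respectively.

When $H=1/2$, $\sigma=I$ and $b=-\nabla V$, the law $\mu_b$ has density proportional to $e^{-2V}$, so it determines $b$. More generally, in the Brownian case the recovery of $b$ from $\mu_b$ can be studied through the stationary Fokker--Planck equation, see \cite[Proposition 6.1]{PTV} and \cite{LL,SD}. When $H\ne1/2$, no closed equation for $\mu_b$ is available. Smoothness and Gaussian-type bounds for its density were obtained in \cite{LPS}, but they do not say whether two drifts can have the same invariant law.

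This question is central to drift estimation from observations at a fixed time step. Following the least squares method of \cite{NT}, Panloup, Tindel and Varvenne \cite{PTV} proposed a minimum distance estimator $\widehat\theta$ for a family $(b_\theta)_{\theta\in\Theta}$ with $\Theta$ compact. Write $\mu_\theta=\mu_{b_\theta}$ and let $\theta_0$ be the true parameter. They prove consistency under the assumption
\[
({\rm I_w})\qquad \mu_\theta=\mu_{\theta_0}\ \Longrightarrow\ \theta=\theta_0 .
\]
For contractive drifts, they obtain a rate of convergence under the assumption
\[
({\rm I_s})\qquad \dcf(\mu_\theta,\mu_{\theta_0})\ge c\,|\theta-\theta_0|^{\varsigma}.
\]
Here, hats on measures denoting characteristic functions and $p>1+d/2$ being fixed,
\[
\dcf(\mu,\nu)^2=\int_{\R^d}|\widehat\mu(\xi)-\widehat\nu(\xi)|^2(1+|\xi|^2)^{-p}\,d\xi .
\]
This distance is bounded by a multiple of the quadratic Wasserstein distance $\Was$. If $\varsigma=1$, their result \cite[Theorem 2.13]{PTV} reads
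\begin{equation}\label{rate}
\E|\widehat\theta-\theta_0|^2\le C\big(n^{-\varrho}+\gamma^{2H}+T^{-2\varrho/(2+d)}\big),\qquad\varrho=\min(1,2-2H),
\end{equation}
where $n$ is the number of observations, and $\gamma$ and $T$ are the step and the horizon of the Euler scheme used to approximate $\mu_\theta$.

It is pointed out in \cite[Section 6]{PTV} that the Brownian criterion for identifiability has no evident fractional counterpart. For $H\neq1/2$, the two assumptions are checked there only for the scalar fractional Ornstein--Uhlenbeck process and its small perturbations, with one unknown parameter. Haress and Richard \cite{HR}, who also estimate $\sigma$ and $H$, work under analogous assumptions and check them for the same models. We know of no result covering general nonlinear drifts.

Does $\mu_b$ determine $b$ far from the linear case? Does $({\rm I_s})$ hold, and with which exponent? Can one allow several wells? We give the following answers, for drifts that differ by a gradient. This restriction is void when $d=1$ and cannot be dropped when $d=2$.

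\medskip
\textbullet\ For all $d$ and $H$, two monotone drifts with the same invariant law are equal.

\textbullet\ For every regular contractive family, $({\rm I_s})$ holds with $\varsigma=1$, and so (\ref{rate}) holds. Property $({\rm I_s})$ persists slightly beyond the monotone range.

\textbullet\ For $d=1$ and $H>1/2$, wells of any depth are allowed, provided the drifts are contractive near infinity and their difference is not too small there.

\medskip
\noindent We do not settle the problem for arbitrary drifts satisfying $(\mathscr C)$.

The first two answers rest on one inequality. If $b_1-b_2=\nabla U$, then
\begin{equation}\label{key}
\int U\,d\mu_{b_1}-\int U\,d\mu_{b_2}\ \ge\ -\frac{\lambda(b_1)+\lambda(b_2)}2\;\Was(\mu_{b_1},\mu_{b_2})^2 .
\end{equation}
It holds for any additive noise, because it is obtained by driving both equations with the same path, so that the noise cancels. Combining such a coupling with convexity is classical, see for instance \cite{FS}. Testing two laws against the difference of the potentials is the device behind the Hohenberg--Kohn theorem \cite{HK} and the Lasry--Lions uniqueness argument \cite{LaLi}. The third answer has a different proof, which uses the positive correlations and the long memory of the noise.

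Section 2 recalls the known facts on stationary solutions and adds three lemmas. Section 3 proves (\ref{key}) for a general noise. Section 4 contains the main results, examples delimiting their hypotheses, and the proofs.

\section{Stationary solutions of fractional SDEs}

Let $W$ be a two-sided Brownian motion in $\R^d$ with $W_0=0$. Put $W^-=(W_s)_{s\le0}$ and $\tau_tW=W_{t+\cdot}-W_t$. We use the Mandelbrot--Van Ness representation $B=\overline B+\widetilde B$, where, for $t\ge0$,
\[
\overline B_t=c_H\int_{-\infty}^0\big((t-s)^{H-\frac12}-(-s)^{H-\frac12}\big)dW_s,\qquad
\widetilde B_t=c_H\int_0^t(t-s)^{H-\frac12}dW_s .
\]
These two processes are continuous and independent. The next definition is that of an invariant measure in \cite{Ha}, written in terms of processes.

\begin{defi}
A solution $X$ of (\ref{sde}) is stationary if $(X_0,W^-)$ is independent of $(W_s)_{s\ge0}$ and the law of $(X_t,(\tau_tW)^-)$ does not depend on $t\ge0$.
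\end{defi}

\begin{thm}\label{known}
Assume $(\mathscr C)$.
\begin{enumerate}
\item Stationary solutions exist, and all have the same marginal $\mu_b$. The solution started at $0$ converges in law to $\mu_b$ as $t\to\infty$.
\item There is $C=C(d,H,\sigma,\alpha,\beta,L)$ such that $\int e^{|x|^2/C}\mu_b(dx)\le C$ and such that the solution started at $0$ satisfies
\begin{equation}\label{tail}
\Pb\Big(\sup_{t\le s\le t+1}|X_s|\ge r\Big)\le Ce^{-r^2/C},\qquad t,r\ge0 .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}{\rm
\begin{enumerate}
\item The first part is contained in \cite[Theorems 1.2 and 1.3]{Ha}, and is classical for $H=1/2$.
\item The second part is also standard, and we recall the argument. Let $dO=-O\,dt+\sigma dB$, $O_0=0$. This Gaussian process has bounded variance, and $(\mathscr C)$ gives
\[
\frac{d}{dt}|X-O|^2\le-\alpha|X-O|^2+C(1+|O|^2).
\]
Hence $|X_t-O_t|^2\le C\int_0^te^{-\alpha(t-s)}(1+|O_s|^2)ds$, and Jensen's inequality yields $\sup_t\E e^{|X_t|^2/C}\le C$. Letting $t\to\infty$ gives the bound for $\mu_b$. Gronwall's lemma on $[t,t+1]$ and Fernique's theorem give (\ref{tail}).
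\end{enumerate}
}\end{rem}

We first couple two stationary solutions through their noise. The construction is the relatively independent joining of ergodic theory \cite{Fu}.

\begin{lem}\label{join}
Let $b_1,b_2$ satisfy $(\mathscr C)$. There are solutions $X,Y$ of (\ref{sde}), with drifts $b_1,b_2$ and the same $B$, such that $(X_0,Y_0,W^-)$ is independent of $(W_s)_{s\ge0}$, and the law of $(X_t,Y_t)$ does not depend on $t$ and has marginals $\mu_{b_1},\mu_{b_2}$.
\end{lem}

\noindent{\bf Proof.} Take a stationary solution with drift $b_i$, and let $K_i(W^-)$ be the conditional law of its initial value given $W^-$. By independence, this is also the conditional law given $W$. The conditional law at time $t$ given $W$ is the image of $K_i(W^-)$ under the flow of the equation. It is therefore measurable with respect to $(W_s)_{s\le t}$, which generates the same $\sigma$-field as $(\tau_tW)^-$. By stationarity, it equals $K_i((\tau_tW)^-)$.

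Now, given $W$, draw $(X_0,Y_0)$ from $K_1(W^-)\otimes K_2(W^-)$ and solve both equations. Given $W$, the pair $(X_t,Y_t)$ has law $K_1((\tau_tW)^-)\otimes K_2((\tau_tW)^-)$, whose mean does not depend on $t$.\fin

We call $(X,Y)$ a {\it stationary pair}. For an integer $n\ge1$, the function $s^{n-H-1/2}$ is square integrable near $0$, and $\int_0^t(t-s)^{H-1/2}s^{n-H-1/2}ds$ is a positive multiple of $t^n$. So the Cameron--Martin space of $\widetilde B$ on a bounded interval contains all polynomials vanishing at $0$. In particular, $\widetilde B$ has full support among continuous paths starting at $0$. This is the conditional full support property of $B$, compare \cite{GRS}.

\begin{lem}\label{supp}
Let $X$ solve (\ref{sde}) with a Lipschitz drift. Let $Z$ be a process with ${\rm C}^1$ paths such that $|\dot Z_t|\le C(1+|X_t|^r+|Z_t|)$ for some constants $C,r$. Suppose that $(X_0,Z_0,\overline B)$ is independent of $\widetilde B$, and that the law $\pi$ of $(X_t,Z_t)$ does not depend on $t$. Then ${\rm supp}\,\pi=\R^d\times\Sigma$ for some set $\Sigma$.
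\end{lem}

\noindent{\bf Proof.} Let $(x,z)\in{\rm supp}\,\pi$, $y\in\R^d$ and $\ve\in(0,1)$. By independence and full support, the event
\[
|X_0-x|<\ve,\qquad|Z_0-z|<\ve,\qquad\sup_{s\le\ve}\Big|\sigma B_s-\frac s\ve\,(y-x)\Big|<\ve
\]
has positive probability. On this event, Gronwall's lemma bounds first $X$ and then $Z$ on $[0,\ve]$ by a constant independent of $\ve$. Hence $|X_\ve-y|+|Z_\ve-z|\le C'\ve$, with $C'$ independent of $\ve$. Since $(X_\ve,Z_\ve)$ has law $\pi$, we get $(y,z)\in{\rm supp}\,\pi$.\fin

Taking $Z=0$ shows that $\mu_b$ has full support. The last lemma says that the noise pushes the solution out of any ball with a probability bounded below, whatever the past. This effect was used to obtain contraction on average in \cite{PR,LS}.

\begin{lem}\label{exit}
For every $\rho>0$ there is $p_0=p_0(H,\sigma,L,\rho)>0$ such that every stationary pair satisfies
$\Pb(|X_1|\ge\rho\mid X_0,Y_0,W^-)\ge p_0$ almost surely.
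\end{lem}

\noindent{\bf Proof.} Fix $v\in\R^d$ with $|v|=4\rho$ and an integer $n\ge2Le^L$. Let $X^*$ be the solution obtained from $X_0$ when $\sigma\widetilde B_t$ is replaced by $\sigma\widetilde B_t+t^nv$. By Gronwall's lemma, $\int_0^1|X^*_s-X_s|ds\le e^L|v|/(n+1)$. Thus
\[
|X^*_1-X_1|\ge|v|-\frac{Le^L|v|}{n+1}\ge2\rho ,
\]
and at least one of $|X_1|$, $|X_1^*|$ is at least $\rho$. Let $P$ be the conditional probability in the statement, and let $\mathcal E$ be the Cameron--Martin density of the shift on $[0,1]$. By the Cauchy--Schwarz inequality, the conditional probability of $\{|X^*_1|\ge\rho\}$ is at most $\|\mathcal E\|_2\sqrt P$. Hence $1\le(1+\|\mathcal E\|_2)\sqrt P$.\fin

\section{Two equations driven by the same noise}

In this section $(\mathscr C)$ is not assumed. The drifts $b_1,b_2$ are continuous, $|b_i(x)|\le C(1+|x|^m)$ for some $m\ge1$, the numbers $\lambda_i=\lambda(b_i)$ are finite, and $b_1-b_2=\nabla U$.

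\begin{lem}\label{point}
Define the continuous function $\Gamma$ by
\begin{equation}\label{gamma}
\la b_1(x)-b_2(y),x-y\ra=U(x)-U(y)+\frac{\lambda_1+\lambda_2}2\,|x-y|^2-\Gamma(x,y).
\end{equation}
Then $\Gamma\ge0$. If $\Gamma(x,y)=0$, then $\la b_i(x)-b_i(y),x-y\ra=\lambda_i|x-y|^2$ for $i=1,2$.
\end{lem}

\noindent{\bf Proof.} Put $z=x-y$ and $\varphi_i(s)=\la b_i(y+sz),z\ra-\lambda_is|z|^2$. By the definition of $\lambda_i$, the function $\varphi_i$ is nonincreasing. The left-hand side of (\ref{gamma}) is $\varphi_1(1)-\varphi_2(0)+\lambda_1|z|^2$, while
\[
U(x)-U(y)=\int_0^1(\varphi_1-\varphi_2)(s)\,ds+\frac{\lambda_1-\lambda_2}2\,|z|^2 .
\]
Therefore
\[
\Gamma(x,y)=\int_0^1\big(\varphi_1(s)-\varphi_1(1)\big)ds+\int_0^1\big(\varphi_2(0)-\varphi_2(s)\big)ds .
\]
Both terms are nonnegative, and they vanish only if $\varphi_1$ and $\varphi_2$ are constant on $[0,1]$.\fin

Now let $N$ be any c\`adl\`ag process with $N_0=0$, and suppose that
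\begin{equation}\label{two}
X_t=X_0+\int_0^tb_1(X_s)ds+N_t,\qquad Y_t=Y_0+\int_0^tb_2(Y_s)ds+N_t,\qquad t\in[0,T],
\end{equation}
with $\sup_{t\le T}\E(|X_t|^{m+1}+|Y_t|^{m+1})<\infty$. Put $Z=X-Y$.

\begin{thm}\label{general}
\begin{enumerate}
\item If the law of $(X_t,Y_t)$ does not depend on $t$, then
\begin{equation}\label{identity}
\E U(X_0)-\E U(Y_0)=-\frac{\lambda_1+\lambda_2}2\,\E|Z_0|^2+\E\Gamma(X_0,Y_0).
\end{equation}
If moreover $\lambda_1+\lambda_2<0$ and $\E U(X_0)=\E U(Y_0)$, then $X=Y$.
\item If $X_0=Y_0$ and $\E U(X_t)=\E U(Y_t)$ for all $t\le T$, then $X=Y$, whatever $\lambda_1,\lambda_2$ are.
\item If $X=Y$, then $b_1=b_2$ on the support of the law of $X_t$, for every $t<T$.
\end{enumerate}
\end{thm}

\noindent{\bf Proof.} The process $Z$ is absolutely continuous, with $\dot Z=b_1(X)-b_2(Y)$. By (\ref{gamma}) and Fubini's theorem,
\[
\E|Z_t|^2-\E|Z_0|^2=\int_0^t\Big(2\,\E U(X_s)-2\,\E U(Y_s)+(\lambda_1+\lambda_2)\E|Z_s|^2-2\,\E\Gamma(X_s,Y_s)\Big)ds .
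\]
In the first case, the left-hand side vanishes and the integrand is constant. This gives (\ref{identity}), and the conclusion follows from $\Gamma\ge0$. In the second case, Gronwall's lemma gives $Z=0$. Finally, $Z=0$ implies $\int_0^t(b_1-b_2)(X_s)ds=0$ for all $t$, so $(b_1-b_2)(X_t)=0$ by right continuity.\fin

\begin{rem}{\rm
\begin{enumerate}
\item Applied to a stationary pair with $\lambda_1+\lambda_2\le0$, identity (\ref{identity}) gives (\ref{key}). This is the only range in which (\ref{key}) is asserted.
\item For a two-sided noise with stationary increments, call a solution stationary if the law of $(X_{t+\cdot},N_{t+\cdot}-N_t)$ does not depend on $t$. Two such solutions become jointly stationary when taken conditionally independent given $N$. So the first part applies to any two stationary solutions with the required moments.
\item For $n$ interacting particles in two external potentials, $U(x)=\sum_{j=1}^nu(x_j)$, and the hypotheses on $\E U$ involve only the one-particle density. For Brownian noise, results like the second part are known in dynamical density functional theory \cite{KBLW} and in trajectory inference \cite{LZKS,Gu}. Here the noise need not be Markovian or Gaussian.
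\end{enumerate}
}\end{rem}

\section{Identifiability of the drift}

\subsection{Statement of the main results}

Some statements require the drift to be contractive near infinity: for some $\kappa,R,L>0$,
\[
(\mathscr C')\qquad b\in{\rm C}^1,\quad|b(0)|\le L,\quad|b'|\le L,\quad\la b'(x)z,z\ra\le-\kappa|z|^2\ \mbox{ for }|x|\ge R,\ z\in\R^d .
\]
A segment meets the ball of radius $R$ in a length at most $2R$. Hence $(\mathscr C')$ implies $(\mathscr C)$, with $\alpha=\kappa/2$ and $\beta=2R^2(\kappa+L)^2/\kappa$. Every contractive drift satisfying $(\mathscr C)$ satisfies $(\mathscr C')$.

\begin{thm}\label{main}
Let $b_1,b_2$ satisfy $(\mathscr C)$, and suppose that $b_1-b_2$ is a gradient.

\smallskip
\textbullet\quad If $\lambda(b_1)+\lambda(b_2)\le0$, in particular if both drifts are monotone, then
\begin{equation}\label{uniq}
\mu_{b_1}=\mu_{b_2}\ \Longrightarrow\ b_1=b_2 .
\end{equation}

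\textbullet\quad If $\lambda(b_1)+\lambda(b_2)\le-\ve<0$, then, with $C=C(d,H,\sigma,\alpha,\beta,L,\ve)$,
\begin{equation}\label{stab}
\|b_1-b_2\|_{L^2(\mu_{b_1})}\le C\,\Was(\mu_{b_1},\mu_{b_2})^{H/(2+H)} .
\end{equation}

\textbullet\quad If $d=1$, $H>1/2$ and both drifts satisfy $(\mathscr C')$, then, for any $m\ge0$,
\begin{equation}\label{wells}
\liminf_{x\to+\infty}\,|x|^m|b_1(x)-b_2(x)|>0\ \Longrightarrow\ \mu_{b_1}\ne\mu_{b_2},
\end{equation}
\qquad and the same holds with $x\to-\infty$.
\end{thm}

Next, let $\Theta\subset\R^q$ be compact. We say that $(b_\theta)_{\theta\in\Theta}$ is a {\it regular family} if:
\begin{enumerate}
\item[(a)] the map $(\theta,x)\mapsto b_\theta(x)$ is ${\rm C}^1$ on $\mathcal O\times\R^d$ for an open set $\mathcal O\supset\Theta$, and $|\partial_\theta b_\theta(x)|\le L(1+|x|^r)$ there, for some $r\ge1$;
\item[(b)] the drifts $b_\theta$, $\theta\in\Theta$, satisfy $(\mathscr C')$ with the same constants, and any two of them differ by a gradient;
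\item[(c)] the map $\theta\mapsto b_\theta$ is injective on $\Theta$, and for $\theta\in\Theta$ and $v\ne0$ the vector field $(\partial_\theta b_\theta)v$ is not identically zero.
\end{enumerate}

\begin{thm}\label{param}
For every regular family there are $\ve,c,C>0$ such that
\begin{equation}\label{bilip}
\dcf(\mu_\theta,\mu_{\theta'})\ge c\,|\theta-\theta'|\qquad\mbox{and}\qquad\Was(\mu_\theta,\mu_{\theta'})\le C\,|\theta-\theta'|
\end{equation}
for all $\theta,\theta'\in\Theta$ with $\lambda(b_\theta)\le\ve$ and $\lambda(b_{\theta'})\le\ve$. In particular, if all the $b_\theta$ are monotone, then $({\rm I_s})$ holds with $\varsigma=1$ at every $\theta_0\in\Theta$.
\end{thm}

\begin{rem}{\rm
\begin{enumerate}
\item For contractive families in dimension one, the answer is complete. Assumption $({\rm I_w})$ holds at every $\theta_0$ if and only if $\theta\mapsto b_\theta$ is injective. Moreover, by (\ref{upper}) below, the second condition in (c) is necessary at interior points for $({\rm I_s})$ with $\varsigma=1$.
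\item The two bounds in (\ref{bilip}) show that the exponent $\varsigma=1$ is exact.
\item Consider $b_\theta(x)=-\theta_1x+\theta_2\tanh x+\theta_3$, with $\theta$ in a compact subset of $\{\theta_1>0\}$. This family is regular. The drift is monotone if and only if $\theta_2\le\theta_1$, and the potential has two wells if $\theta_2>\theta_1$ and $\theta_3=0$. Theorem \ref{param} covers the range $\theta_2\le\theta_1+\ve$ for every $H$. For $H>1/2$, (\ref{wells}) gives $({\rm I_w})$ on the whole parameter set. It also shows that distinct rational drifts satisfying $(\mathscr C')$ have distinct invariant laws.
\end{enumerate}
}\end{rem}

The following examples show that the gradient condition is needed, and that the threshold $\lambda_1+\lambda_2<0$ in Theorem \ref{general} is sharp. The last one shows that a proof of (\ref{uniq}) under $(\mathscr C)$ alone would have to use the law of the noise.

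\begin{prop}\label{examples}
\begin{enumerate}
\item Let $d=2$ and $\sigma=I$, and let $J$ be the rotation by $\pi/2$. For every $H$, the contractive drifts $b_\pm(x)=-x\pm Jx$ have the same invariant law.
\item Let $d=1$, $k\ge0$ and $b_\pm(x)=\pm\sqrt3\,x+k(3x-4x^3)$, so that $\lambda(b_+)+\lambda(b_-)=6k$. For some noise with stationary increments, both equations (\ref{two}) have a stationary solution whose marginal is the arcsine law on $[-1,1]$.
\item For some noise with stationary increments and two smooth scalar drifts satisfying $(\mathscr C')$, each equation in (\ref{two}) has a unique stationary solution, the two marginals coincide, and the drifts are not equal on their support.
\end{enumerate}
\end{prop}

\noindent{\bf Proof of Proposition \ref{examples}.}
1. Rotations commute with $b_+$ and preserve the law of $B$. By uniqueness, $\mu_{b_+}$ is invariant under rotations, hence also under reflections. A reflection conjugates $b_+$ to $b_-$.

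2. Let $\Phi$ be uniform on $[0,2\pi]$ and put $u=t+\Phi$. Define $N$ by $\dot N_t=-2\sin u-k\cos3u$, and set $X^\pm_t=\cos(u\mp\pi/3)$. Then $3X^\pm_t-4(X^\pm_t)^3=\cos3u$ and $\dot X^\pm_t\mp\sqrt3\,X^\pm_t=-2\sin u$. Hence $\dot X^\pm=b_\pm(X^\pm)+\dot N$.

3. Modify these drifts outside $[-1,1]$ so that they are smooth and equal to $-x$ for $|x|\ge2$. Let $L$ bound both $|b_\pm'|$ and $\sup_{[-2,2]}|b_\pm|$, and put $M=L+4$. Whenever $u\in2\pi\mathbb Z$ we have $X^+=X^-=1/2$, and we insert there a pause of length $\ell$. At the start of the pause the noise jumps by $M-1/2$, during the pause it has slope $M$, and at the end it jumps by $1/2-M$. Both solutions stay at $M$ during the pause. Taking the phase uniform over the new period, we again get stationary solutions with equal marginals.

During a pause, any solution crosses $[-2,2]$ at most once, with speed at least $4$. So the derivative of the period map is at most $\exp(L(2\pi+1)-(\ell-1))$. For large $\ell$ this map is a strict contraction of $\R$, which gives uniqueness.\fin

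\subsection{Proof of Theorems \ref{main} and \ref{param}}

The proof has six steps. In the first three we write $h=b_1-b_2=\nabla U$, $\mu_i=\mu_{b_i}$ and $\lambda_i=\lambda(b_i)$. Except in Step 3, $(X,Y)$ is a stationary pair. The difference $Z=X-Y$ satisfies
\begin{equation}\label{Z}
\dot Z_t=h(X_t)+\big(b_2(X_t)-b_2(Y_t)\big),\qquad|b_2(X_t)-b_2(Y_t)|\le L|Z_t| .
\end{equation}
We denote by $\|\cdot\|$ the norm of $L^2(\Pb)$ and put $\eta=\|h(X_0)\|$. The constant $C$ may change from line to line.
\bigskip

{\it 1. Proof of (\ref{uniq}).} Suppose that $\mu_1=\mu_2$. Since $\mu_1$ has full support, by the third part of Theorem \ref{general} it suffices to show that $Z_0=0$ almost surely. If $\lambda_1+\lambda_2<0$, this follows from (\ref{identity}).

If $\lambda_1+\lambda_2=0$, then (\ref{identity}) gives $\E\Gamma(X_0,X_0-Z_0)=0$. By Lemma \ref{supp}, the law of $(X_0,Z_0)$ has support $\R^d\times\Sigma$. As $\Gamma$ is continuous and nonnegative, $\Gamma(x,x-z)=0$ for all $x\in\R^d$ and $z\in\Sigma$. Choose $i$ with $\lambda_i\ge0$. By Lemma \ref{point},
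\[
\la b_i(x)-b_i(x-z),z\ra\ge0,\qquad x\in\R^d,\ z\in\Sigma .
\]
Sum over $x=z,2z,\dots,nz$ and use $(\mathscr C)$:
\[
0\le\la b_i(nz)-b_i(0),nz\ra\le\beta-\alpha n^2|z|^2 .
\]
Letting $n\to\infty$ gives $\Sigma=\{0\}$.
\bigskip

{\it 2. Proof of (\ref{stab}).} Put $w=\Was(\mu_1,\mu_2)$. By Theorem \ref{known}, $w\le\|Z_0\|\le C$. Since $h$ is $2L$-Lipschitz,
$U(x)-U(y)\le|h(x)||x-y|+L|x-y|^2$.
Integrate this against an optimal coupling of $\mu_1$ and $\mu_2$, and use (\ref{identity}):
\begin{equation}\label{s1}
\frac\ve2\,\|Z_0\|^2\le\eta w+Lw^2 .
\end{equation}
On the other hand, by (\ref{Z}),
\[
t\,h(X_0)=Z_t-Z_0-\int_0^t\big(b_2(X_s)-b_2(Y_s)\big)ds-\int_0^t\big(h(X_s)-h(X_0)\big)ds .
\]
We have $\|X_s-X_0\|\le Cs^H$, by the equation if $s\le1$ and by stationarity if $s\geq1$. Hence $\eta\le(2/t+L)\|Z_0\|+Ct^H$ for all $t>0$. Optimizing in $t$ gives $\eta\le C\|Z_0\|^{H/(1+H)}$. Together with (\ref{s1}), this yields
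\[
\eta^{2+2/H}\le C(\eta w+w^2).
\]
If $\eta>w$, we get $\eta^{1+2/H}\le Cw$, which is (\ref{stab}). If $\eta\le w$, then (\ref{stab}) follows from $w\le C$.
\bigskip

{\it 3. Proof of (\ref{wells}).} We show that the Laplace transforms of $\mu_1$ and $\mu_2$ differ at large arguments. After rescaling or reflecting $x$, exchanging the drifts and increasing $m$ if necessary, we may assume that $\sigma=1$ and that, for some $a\ge1$,
\begin{equation}\label{far}
h(x)\ge x^{-m}\quad\mbox{and}\quad-L\le b_2'(x)\le-\kappa,\qquad x\ge a .
\end{equation}
In this step $X$ and $Y$ are the solutions started at $0$. Let $u$ be large, $T=\sqrt u$ and $S\ge T+1$. Constants will not depend on $u$ or $S$. Let $\Q$ be the probability with density proportional to $e^{uY_S}$, and set
\[
G=\Big\{\min_{S-T\le t\le S}\min(X_t,Y_t)>a\Big\},\qquad M=\max_{S-T\le t\le S}\big(|X_t|+|Y_t|\big).
\]
By (\ref{tail}) and Jensen's inequality,
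\begin{equation}\label{M}
\Pb(M\ge s)\le CTe^{-s^2/C},\qquad\E e^{2uY_S}\le Ce^{Cu^2},\qquad\E e^{uY_S}\ge e^{-Cu}.
\end{equation}
The Cauchy--Schwarz inequality then gives $\Q(M>u^2)\le Ce^{-u/C}$. We claim that also
\begin{equation}\label{G}
\Q(G^c)\le Ce^{-u/C}.
\end{equation}

Regard $X$ and $Y$ as continuous functionals of the driving path $\omega$. Call a functional {\it increasing} if it does not decrease when $\omega$ is replaced by $\omega+g$, for any continuous nondecreasing $g$ with $g_0=0$. By variation of constants, with some $|A_s|\le L$,
\begin{equation}\label{mono}
X_t(\omega+g)-X_t(\omega)=\int_0^t\exp\Big(\int_s^tA_{s'}\,ds'\Big)dg_s\ge e^{-L}(g_t-g_{t-1}),\qquad t\ge1,
\end{equation}
and likewise for $Y$. Put $\xi=B_S-B_{S-1}$. By (\ref{mono}), both ${\bf 1}_G$ and $F=\exp(uY_S-ue^{-L}\xi)$ are increasing.

Let $\Pb'$ be the probability with density proportional to $\exp(ue^{-L}\xi)$. Then $d\Q/d\Pb'$ is proportional to $F$. The law of $B$ under $\Pb'$ is that of $B+g$ under $\Pb$, where $g_t=ue^{-L}\,{\rm Cov}(B_t,\xi)$. Since $H>1/2$, its increments are nonnegatively correlated.

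Pitt's theorem \cite{Pi} states that, for a Gaussian vector with nonnegative correlations, any two bounded coordinatewise nondecreasing functions have nonnegative covariance. We apply it to the increments on a grid. Polygonal approximation extends it to bounded continuous increasing functionals, and monotone convergence extends it to $F$ and ${\bf 1}_G$. We obtain
\[
\Q(G)\ge\Pb'(G).
\]
Now
\[
\dot g_t=ue^{-L}H(2H-1)\int_{S-1}^S|t-s|^{2H-2}ds
\]
is nonnegative, and on $[S-T-1,S]$ it is at least $C^{-1}u(T+1)^{2H-2}\ge\sqrt u/C$. By (\ref{mono}), adding $g$ raises both solutions by at least $\sqrt u/C$ throughout $[S-T,S]$. Therefore $\Pb'(G^c)\le\Pb(M\ge\sqrt u/C-a)$, and (\ref{G}) follows from (\ref{M}).

On the event $G\cap\{M\le u^2\}$, (\ref{Z}) and (\ref{far}) give $\dot Z_t=h(X_t)+A_tZ_t$ on $[S-T,S]$, with $-L\le A_t\le-\kappa$ and $h(X_t)\ge u^{-2m}$. Thus, for large $u$,
\[
Z_S\ge e^{-L}u^{-2m}-u^2e^{-\kappa\sqrt u}\ge\tfrac12e^{-L}u^{-2m}.
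\]
Consequently,
\[
\frac{\E e^{uX_S}}{\E e^{uY_S}}=\int e^{uZ_S}\,d\Q\ge\big(1+\tfrac12e^{-L}u^{1-2m}\big)\big(1-Ce^{-u/C}\big).
\]
Fix $u$ so large that the right-hand side exceeds $1$, and let $S\to\infty$. By Theorem \ref{known} the two Laplace transforms converge, so $\int e^{ux}\mu_1(dx)>\int e^{ux}\mu_2(dx)$. This completes the proof of Theorem \ref{main}.
\bigskip

{\it 4. The upper bound in (\ref{bilip}).} Let $p_0$ be given by Lemma \ref{exit} with $\rho=3R$, and put $\ve_0=p_0\kappa e^{-2L}/8$. Take $b_1=b_\theta$ and $b_2=b_{\theta'}$ with $\lambda(b_2)\le\ve_0$, and again $h=b_1-b_2$. If $|x|\ge3R$, at least half of any segment issued from $x$ lies outside the ball of radius $R$. Hence
\[
\la b_2(x)-b_2(y),x-y\ra\le\Big(\ve_0-\frac\kappa2\,{\bf 1}_{\{|x|\ge3R\}}\Big)|x-y|^2 .
\]
Stationarity gives $\E\la Z_0,\dot Z_0\ra=0$. So, by (\ref{Z}),
\begin{equation}\label{out}
\frac\kappa2\,\E\big[|Z_0|^2{\bf 1}_{\{|X_0|\ge3R\}}\big]\le\ve_0\|Z_0\|^2+\eta\|Z_0\| .
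\end{equation}
Gronwall's lemma, applied backwards in time, gives $|Z_0|\le e^L(|Z_1|+\int_0^1|h(X_s)|ds)$. Using Lemma \ref{exit}, then stationarity and (\ref{out}), we find
\begin{align*}
p_0\|Z_0\|^2\le\E\big[|Z_0|^2{\bf 1}_{\{|X_1|\ge3R\}}\big]
&\le2e^{2L}\Big(\E\big[|Z_1|^2{\bf 1}_{\{|X_1|\ge3R\}}\big]+\eta^2\Big)\\
&\le\frac{p_0}2\|Z_0\|^2+C\eta\|Z_0\|+C\eta^2 .
\end{align*}
Thus $\|Z_0\|\le C\eta$. Moreover $|h(x)|\le C|\theta-\theta'|(1+|x|^r)$. This follows from (a) if $|\theta-\theta'|$ is small, and from the linear growth of the drifts otherwise. We conclude that
\begin{equation}\label{upper}
\Was(\mu_\theta,\mu_{\theta'})\le\|Z_0\|\le C\,\|b_\theta-b_{\theta'}\|_{L^2(\mu_\theta)}\le C\,|\theta-\theta'| .
\end{equation}
\bigskip

{\it 5. Linearization.} Suppose that the lower bound in (\ref{bilip}) fails for all $\ve,c>0$. Then there are $\theta_n\ne\theta'_n$ in $\Theta$ such that, with $\delta_n=|\theta_n-\theta_n'|$,
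\begin{equation}\label{absurd}
\max\big(\lambda(b_{\theta_n}),\lambda(b_{\theta'_n})\big)\le\ve_0/n,\qquad\delta_n^{-1}\dcf(\mu_{\theta_n},\mu_{\theta'_n})\longrightarrow0 .
\end{equation}
Along a subsequence, $\theta_n\to\theta$, $\theta_n'\to\theta'$ and $(\theta_n-\theta'_n)/\delta_n\to v$, with $|v|=1$. The drifts $b_\theta$ and $b_{\theta'}$ are monotone. By (\ref{upper}) and (\ref{absurd}), $\mu_\theta=\mu_{\theta'}$. So $\theta=\theta'$, by (\ref{uniq}) and (c).

It follows that $h_n=(b_{\theta_n}-b_{\theta'_n})/\delta_n$ converges locally uniformly to $h_\infty=(\partial_\theta b_\theta)v$. As a locally uniform limit of gradients, $h_\infty$ is a gradient, say $h_\infty=\nabla U_\infty$. It has polynomial growth.

Let $(X^n,Y^n)$ be a stationary pair for $(b_{\theta_n},b_{\theta_n'})$, and put $\zeta^n=(X^n-Y^n)/\delta_n$. Then $\|\zeta^n_0\|\le C$ by (\ref{upper}), and
\[
\dot\zeta^n_t=h_n(X^n_t)+\Big(\int_0^1b'_{\theta'_n}(X^n_t-s\delta_n\zeta^n_t)\,ds\Big)\zeta^n_t .
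\]
The laws of $(X^n_0,\zeta^n_0,\overline B,\widetilde B)$ are tight. By Skorokhod's representation theorem, we may assume that copies of these variables converge almost surely along a further subsequence, the paths converging locally uniformly. By Gronwall's lemma, $(X^n,\zeta^n)$ then converges locally uniformly to a pair $(X,\zeta)$, where $X$ solves (\ref{sde}) with drift $b_\theta$ and
\begin{equation}\label{lin}
\dot\zeta_t=h_\infty(X_t)+b'_\theta(X_t)\,\zeta_t .
\end{equation}
In the limit, $(X_0,\zeta_0,\overline B)$ is independent of $\widetilde B$, the law of $(X_t,\zeta_t)$ does not depend on $t$, $X_0$ has law $\mu_\theta$, and $\|\zeta_0\|\le C$.
\bigskip

{\it 6. The lower bound in (\ref{bilip}).} For fixed $\xi\in\R^d$, the variables $\delta_n^{-1}(e^{i\la\xi,X^n_0\ra}-e^{i\la\xi,Y^n_0\ra})$ are bounded in modulus by $|\xi||\zeta^n_0|$, so they are uniformly integrable. Hence
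\[
\delta_n^{-1}\big(\widehat\mu_{\theta_n}(\xi)-\widehat\mu_{\theta_n'}(\xi)\big)\longrightarrow\E\big[i\la\xi,\zeta_0\ra\,e^{i\la\xi,X_0\ra}\big].
\]
By (\ref{absurd}) and Fatou's lemma, the limit vanishes for almost every $\xi$. Fourier inversion gives $\E\la\nabla f(X_0),\zeta_0\ra=0$ for smooth $f$ with compact support, and mollification extends this to ${\rm C}^1$ functions with compact support.

Apply it to $f(x)=U_\infty(x)\chi(x/j)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$. The gradients of these functions are bounded by a fixed polynomial in $|x|$. Letting $j\to\infty$, dominated convergence gives
\[
\E\la h_\infty(X_0),\zeta_0\ra=0 .
\]
Stationarity gives $\E\la\dot\zeta_0,\zeta_0\ra=0$. Therefore, by (\ref{lin}),
\[
\E\la b'_\theta(X_0)\zeta_0,\zeta_0\ra=0 .
\]
The function $(x,z)\mapsto\la b_\theta'(x)z,z\ra$ is continuous and nonpositive, so it vanishes on the support of the law of $(X_0,\zeta_0)$. By Lemma \ref{supp}, this support has the form $\R^d\times\Sigma$. Taking $|x|\ge R$ and using $(\mathscr C')$, we get $\Sigma=\{0\}$.

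Thus $\zeta=0$, and (\ref{lin}) gives $h_\infty(X_0)=0$ almost surely. Since $\mu_\theta$ has full support, $(\partial_\theta b_\theta)v$ vanishes identically. This contradicts (c) and proves Theorem \ref{param}.\fin

\end{document}
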